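# A short proof of fixation for eroding $\mathcal U$-Ising and $\mathcal U$-voter dynamics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Blanquicett proved that the $\mathcal U$-Ising and $\mathcal U$-voter dynamics of a critical family on $\mathbb Z^2$ fixate at $+$ from a sufficiently biased product measure, provided that droplets erode in polynomial time. We give a short, self-contained proof. Any $N$ minus spins, however they are placed, disappear in time polynomial in $N$. It therefore suffices to count the minus spins that can influence the origin, and this gives a single recursive inequality. The proof works in every dimension and improves the exponent in the stretched exponential tail.

## 1. The theorem

Let $\mathcal U$ be a finite non-empty family of finite non-empty subsets of $\mathbb Z^d\setminus\{0\}$, called *rules*. Each site of $\mathbb Z^d$ carries a spin $+$ or $-$. A rule $X$ *disagrees* with a site $x$ if every spin in $x+X$ is opposite to the spin at $x$.

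- In the *$\mathcal U$-Ising dynamics*, $x$ flips at rate $1$ if some rule disagrees with it, and at rate $0$ otherwise.
- In the *$\mathcal U$-voter dynamics*, $x$ flips at a rate equal to the proportion of rules that disagree with it.

Under $\mathbb P_p$ the initial spins are independent, and each is $+$ with probability $p$. The dynamics *fixates at $+$* if each site is $+$ from some time on. Let $p_c$ be the infimum of the $p$ for which this happens almost surely.

For a unit vector $u$, let $\mathbb H_u=\{x\in\mathbb Z^d:\langle x,u\rangle<0\}$. The direction $u$ is *stable* if no rule is contained in $\mathbb H_u$. Given a set $\mathcal T$ of stable directions, a *droplet* is a non-empty set of the form
$$\bigcap_{u\in\mathcal T}(\mathbb H_u+a_u),\qquad a_u\in\mathbb Z^d .$$
As in [2], we only consider sets $\mathcal T$ whose droplets are finite. The *erosion time* $T(D)$ of a droplet $D$ is the first time at which $D$ is entirely $+$, starting from $-$ on $D$ and $+$ elsewhere.

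**Definition.** Let $c>1$. The dynamics is *$c$-eroding* if there is a set $\mathcal T$ such that, for all large $L$, every droplet $D$ of diameter at most $L$ satisfies
$$\mathbb P\big(T(D)>L^c\big)\le e^{-L}. \tag{E}$$

For $d=2$, being $c$-eroding for some $c$ is the property called *Ising-eroding* or *voter-eroding* in [2].

**Theorem.** *Let $d\ge2$, and suppose that the $\mathcal U$-Ising or the $\mathcal U$-voter dynamics is $c$-eroding. Then, for that dynamics, there is $p_0<1$ such that for every $p\ge p_0$ and every $0<\gamma<1/c$,*
$$\mathbb P_p(\text{the origin is $-$ at some time}\ge t)\le \exp(-t^\gamma)\qquad\text{for all large }t.$$
*In particular, $p_c\le p_0<1$.*

### Previous results

Fontes, Schonmann and Sidoravicius [6] proved $p_c<1$, with a stretched exponential tail, for the zero-temperature nearest-neighbour Ising dynamics in every dimension $d\ge2$. Morris [8] introduced the $\mathcal U$-Ising dynamics. He conjectured that $p_c<1$ for every two-dimensional family that is *critical* in the sense of Bollobás, Smith and Uzzell [3].

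Blanquicett [2, Theorems 1.9, 1.12 and 2.1] proved $p_c<1$ for both dynamics when $d=2$ and $\mathcal U$ is critical and eroding. His proof gives the tail exponent $\gamma=1/(4c)$. To my knowledge it is the only previous proof of that theorem. It follows the scheme of [6] and uses:

1. scales that grow like a tower of exponentials, and an auxiliary block dynamics;
2. a bootstrap percolation estimate at each scale, based on the covering algorithm, the Aizenman–Lebowitz lemma and the extremal lemma of [3];
3. a continuity argument in $p$ to reach the times between the scales.

Related multiscale schemes treat biased zero-temperature dynamics [4] and positive temperature [7]. For deterministic cellular automata, Gács's sparseness argument gives an analogous result when erosion takes linear or subquadratic time (see [5, Theorem 6.5] and the remark after it). That does not cover a general $c$.

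### What is new

The main contribution is the proof. In [2], the box at one scale typically contains very many bad blocks of the previous scale. One must then control their arrangement, and this is the purpose of the bootstrap percolation estimate.

We instead compare time $n$ directly with time $n^\varepsilon$. By then, so few minus spins remain within reach of the origin that they would disappear before time $n$ in *any* arrangement. So we only need their number, which a union bound controls. The comparison holds for every large integer $n$, and ordinary induction finishes the proof.

Items 1 and 3 are therefore not needed. All that remains of item 2 is a deterministic merging step, which we prove in a few lines. No result from the papers above is used.

The statement is also stronger than that of [2]. It holds in every dimension, does not assume criticality, and allows every $\gamma<1/c$. For example, the nearest-neighbour Ising dynamics on $\mathbb Z^2$ is $c$-eroding for every $c>2$ by [6]. The Theorem then gives every $\gamma<1/2$, and the lower bound in [6] rules out $\gamma>1/2$. As in [2], erosion is a hypothesis, and we do not address which families satisfy it.

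**Credit.** The plan of combining droplet erosion with finite speed of propagation is from [6]. Merging nearby droplets goes back to [1, 3]. Making a bad event local by including fast propagation in it is a standard device, used for instance in [7]. The union bound over well-separated bad sites is also standard in multiscale arguments.

## 2. The graphical construction

We identify a configuration with its set of minus sites. Distances are Euclidean. Fix an integer $r\ge d$ such that all rules lie within distance $r$ of the origin. Constants, and the meaning of "large", never depend on $p$.

Give each site an independent Poisson clock of rate $2$. Independently mark each ring with a uniform sign and, for the voter dynamics, a uniform rule. At a ring at $x$, set the spin of $x$ to the marked sign if all of $x+X$ has that sign, and otherwise do nothing. Here $X$ may be any rule for the Ising dynamics, and must be the marked rule for the voter dynamics. This gives the flip rates of Section 1.

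Let $\Phi_{s,t}(A)$ be the minus set at time $t$ when we start from the minus set $A$ at time $s$ and use the rings in $(s,t]$. Our process is $A_t=\Phi_{0,t}(A_0)$. Each update preserves inclusion of minus sets, so $\Phi_{s,t}(A)$ is increasing in $A$. Also $\Phi_{s,t}(\emptyset)=\emptyset$.

A *chain from $x$* is a sequence of rings at decreasing times, the first at $x$, and each within distance $r$ of the previous one. Sites may repeat. For an integer $n\ge1$, let $F_n(x)$ be the event that there is a chain of $n^2$ rings from $x$ during $[0,n]$. Put
$$\Lambda_n=\{y\in\mathbb Z^d:|y|\le rn^2\},\qquad\text{so that}\quad |\Lambda_n|=O(n^{2d}).$$
The event $F_n(x)$ depends only on the rings in $x+\Lambda_n$.

**Lemma 1 (finite speed).** *For large $n$ we have $\mathbb P(F_n(x))\le e^{-n}$. For every $n$, if $F_n(x)$ fails and $0\le s\le t\le n$, then whether $x\in\Phi_{s,t}(A)$ is determined by $A\cap(x+\Lambda_n)$ and the marked rings in $x+\Lambda_n$.*

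*Proof.* Let $k=n^2$ and $M=(2r+1)^d$. A chain of $k$ rings from $x$ follows one of at most $M^k$ sequences of sites. The time needed for a given sequence of $k$ clocks to ring in order is a sum of $k$ independent exponentials of rate $2$. Hence
$$\mathbb P(F_n(x))\le M^k\,\frac{(2n)^k}{k!}\le\Big(\frac{2eM}{n}\Big)^{n^2}\le e^{-n}$$
for large $n$.

To find the spin of $x$ at time $t$, go back to its last ring, ask for the spins within distance $r$ just before that ring, and repeat until time $s$ is reached. This search follows chains from $x$. If $F_n(x)$ fails, it ends without leaving $x+\Lambda_n$. $\square$

In particular, the search almost surely always ends, so the construction is well defined.

## 3. Small sets die quickly

**Lemma 2.** *There is a constant $C_1$ such that, for all large $N$ and every $A\subset\mathbb Z^d$ with $|A|\le N$,*
$$\mathbb P\big(\Phi_{0,\,C_1N^c}(A)\ne\emptyset\big)\le e^{-N}.$$

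*Proof.* We cover $A$ by small droplets that do not interact.

*The shape.* For each $u\in\mathcal T$ choose $a_u\in\mathbb Z^d$ with $\langle a_u,u\rangle>r$, and let
$$K=\{y\in\mathbb R^d:\langle y,u\rangle<\langle a_u,u\rangle\text{ for all }u\in\mathcal T\}.$$
This set is convex and contains the closed ball of radius $r$ about $0$. For $x\in\mathbb Z^d$ and an integer $k\ge1$,
$$D(x,k):=(x+kK)\cap\mathbb Z^d=\bigcap_{u\in\mathcal T}(\mathbb H_u+x+ka_u)$$
is a droplet. The set $K$ is bounded. Indeed, if $y\in K$, then $K$ contains every closed ball of radius $r/2$ centred on the segment $[0,y/2]$. Each such ball contains a lattice point, and the droplet $K\cap\mathbb Z^d$ is finite.

*Merging.* Start with the droplets $D(x,1)$, $x\in A$. Whenever a site $z$ is within distance $r$ of two droplets $D(x,k)$ and $D(y,l)$ in the collection, replace them by
$$D(x+y-z,\;k+l+1).$$
The new droplet contains both old ones. Indeed, by convexity $z-y\in lK+K=(l+1)K$, so
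$$x+kK=(x+y-z)+(z-y)+kK\subset(x+y-z)+(k+l+1)K,$$
and the same holds for $y+lK$ by symmetry.

A merge reduces the number of droplets and preserves the sum of the numbers $k+1$, which starts at $2|A|$. So we end with at most $N$ droplets $D_i$ that cover $A$, each with $k\le 2N$, such that no site is within distance $r$ of two of them. Each has diameter at most $L:=2N\lceil\operatorname{diam}K\rceil$.

*Erosion.* Let $v$ be a site outside $D_i$. Then $v$ lies outside one of the half-spaces defining $D_i$, say the one with direction $u$. As $u$ is stable, every rule $X$ contains a point $w$ with $\langle w,u\rangle\ge0$, and $v+w$ is outside that half-space too. Thus $v+X\not\subset D_i$.

No set $v+X$ meets two of the droplets. It follows that minus spins started from $\bigcup_iD_i$ never leave this union. Moreover, an update in one droplet never reads a spin in another, so each droplet evolves as if it were alone. By monotonicity,
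$$\Phi_{0,t}(A)\subset\Phi_{0,t}\Big(\bigcup_iD_i\Big)=\bigcup_i\Phi_{0,t}(D_i).$$
By (E), the right side is non-empty at time $t=L^c$ with probability at most $Ne^{-L}\le Ne^{-2N}\le e^{-N}$. $\square$

## 4. One inequality

Call a site $x$ *$n$-bad* if $F_n(x)$ occurs or $x\in A_t$ for some $t\in[n-1,n]$. Let $b_n$ be the $\mathbb P_p$-probability of this event, which is the same for all $x$. By Lemma 1, the event depends only on the initial spins and marked rings in $x+\Lambda_n$.

**Lemma 3.** *There is a constant $C$ such that, for all large integers $m$ and all integers $s\ge1$ and $n\ge C(ms^{2d})^c$,*
$$b_n\le 2e^{-m}+\big(|\Lambda_n|\,b_s\big)^m .$$

*Proof.* Let $S=A_s\cap\Lambda_n$ and $N=m|\Lambda_{2s}|$. Choose $C\ge1$ so large that the assumption on $n$ gives $s+C_1N^c\le n-1$. Consider three events:

- (a) $F_n(0)$ occurs;
- (b) $|S|\le N$ and $\Phi_{s,n-1}(S)\ne\emptyset$;
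- (c) $|S|>N$.

If none occurs, then $\Phi_{s,t}(S)=\emptyset$ for all $t\in[n-1,n]$. By Lemma 1, $0\notin\Phi_{s,t}(A_s)=A_t$ for these $t$, so the origin is not $n$-bad.

Event (a) has probability at most $e^{-n}\le e^{-m}$, by Lemma 1.

The rings after time $s$ are independent of $S$. So (b) has probability at most $e^{-N}\le e^{-m}$, by Lemma 2.

On event (c), we can greedily choose $m$ sites of $S$ whose balls $x+\Lambda_s$ are disjoint, since each choice rules out at most $|\Lambda_{2s}|$ sites. All these sites are minus at time $s$, and hence $s$-bad. For any fixed $m$ sites with disjoint balls, the events of being $s$-bad are independent. There are at most $|\Lambda_n|^m$ choices of sites, so (c) has probability at most $(|\Lambda_n|b_s)^m$. $\square$

## 5. Proof of the Theorem

Given $0<\gamma<1/c$, choose $\varepsilon>0$ with $\gamma+2d\varepsilon<1/c$, and put
$$s=\lceil n^\varepsilon\rceil,\qquad m=\lceil n^\gamma\rceil+2 .$$
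Then $(ms^{2d})^c=o(n)$. So for all large $n$, whatever the value of $p$, Lemma 3 gives
$$|\Lambda_n|\,b_s\le e^{-1}\quad\Longrightarrow\quad b_n\le3e^{-m}\le e^{-n^\gamma}. \tag{1}$$
Also, the origin is not $n$-bad if $F_n(0)$ fails and $\Lambda_n$ starts with no minus spin. So for all large $n$,
$$b_n\le e^{-n}+(1-p)|\Lambda_n|. \tag{2}$$

Fix one value of $\gamma$. Choose $n_0\ge2$ such that, for all $n\ge n_0$, both (1) and (2) hold, $s<n$, and $|\Lambda_n|e^{-s^\gamma}\le e^{-1}$. We claim that there is $p_0<1$ such that
$$b_n\le e^{-n^\gamma}\qquad\text{for all }n\ge n_0\text{ and }p\ge p_0. \tag{3}$$

Since $\gamma<1$, we can use (2) to choose $p_0<1$ so that (3) holds for the finitely many $n$ with $n_0\le n\le n_0^{1/\varepsilon}$. For larger $n$ we have $n_0\le s<n$. By induction, $|\Lambda_n|b_s\le|\Lambda_n|e^{-s^\gamma}\le e^{-1}$, and (1) gives $b_n\le e^{-n^\gamma}$. This proves (3).

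The same $p_0$ serves for all exponents. Indeed, by (3), $b_{\lceil n^{\varepsilon'}\rceil}$ decays faster than any power of $n$, for every $\varepsilon'>0$. So (1), applied with any exponent $\gamma'\in(0,1/c)$, gives $b_n\le e^{-n^{\gamma'}}$ for all large $n$.

Finally, let $0<\gamma<\gamma'<1/c$ be arbitrary. For $p\ge p_0$ and large $t$,
$$\mathbb P_p(\text{the origin is $-$ at some time}\ge t)\le\sum_{n\ge t}b_n\le\sum_{n\ge t}e^{-n^{\gamma'}}\le e^{-t^\gamma}.$$
Letting $t\to\infty$ shows that the origin almost surely fixates at $+$. By translation invariance and countability, almost surely every site does. Hence $p_c\le p_0<1$. $\blacksquare$

## References

[1] M. Aizenman and J. L. Lebowitz, Metastability effects in bootstrap percolation, *J. Phys. A* 21 (1988), 3801–3813.

[2] D. Blanquicett, Fixation for two-dimensional $\mathcal U$-Ising and $\mathcal U$-voter dynamics, *J. Stat. Phys.* 182 (2021). Theorem numbers refer to arXiv:2003.02420.

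[3] B. Bollobás, P. Smith and A. Uzzell, Monotone cellular automata in a random environment, *Combin. Probab. Comput.* 24 (2015), 687–722.

[4] M. Damron, L. Petrov and D. Sivakoff, Coarsening model on $\mathbb Z^d$ with biased zero-energy flips and an exponential large deviation bound for ASEP, arXiv:1708.05806.

[5] N. Fatès, I. Marcovici and S. Taati, Self-stabilisation of cellular automata on tilings, *Fund. Inform.* 185 (2022), 27–82; arXiv:2101.12682.

[6] L. R. Fontes, R. H. Schonmann and V. Sidoravicius, Stretched exponential fixation in stochastic Ising models at zero temperature, *Comm. Math. Phys.* 228 (2002), 495–518.

[7] R. Gheissari and A. Sly, Rapid phase ordering of Ising dynamics on $\mathbb Z^2$, arXiv:2605.08052.

[8] R. Morris, Bootstrap percolation, and other automata, *European J. Combin.* 66 (2017), 250–263.
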